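\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ub}{\underline{b}}
\newcommand{\uq}{\underline{q}}

\title{Equilibrium Uniqueness in Double Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sealed-bid double auctions with finitely many traders and independent private values. We show that the buyer's bid double auction has exactly one equilibrium, asymmetric and mixed strategies included. Buyers draw values from a common continuous distribution with full support. Sellers may differ from one another, and their cost distributions may have atoms and gaps. No density, regularity, or genericity assumption is needed. The equilibrium is pure, symmetric, and strictly increasing, and a forward recursion over quantiles computes it. An additional buyer weakly raises every bid. In the $k$-double auction, where both sides are strategic and uniqueness fails, every equilibrium with trade is symmetric when each side consists of two or more identically distributed traders. The customary restriction to symmetric equilibria is therefore without loss.
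\end{abstract}

\noindent\textbf{Keywords:} Double auctions, equilibrium uniqueness, asymmetric equilibria, entry.

\noindent\textbf{JEL Codes:} C72, D44, D82.

\section{Introduction}

Many markets collect sealed orders and cross them at a single price: stock exchanges open and close this way, and day-ahead electricity is traded this way. The standard model of such a market is the $k$-double auction \citep{ChatterjeeSamuelson1983, Wilson1985}, in which a parameter $k\in[0,1]$ selects the price from the interval of market-clearing prices. Its best-known results say that strategic behavior fades quickly as the market grows \citep{SW1989b, RSW1994}. They bound what can happen in a symmetric equilibrium. They do not say whether a market of a given size has one equilibrium or many, or whether identical traders must behave alike.

For $0<k<1$ multiplicity is known to be severe: even one buyer and one seller have a continuum of equilibria \citep{LLR1989, SW1989a}. The case in which one can hope for a single prediction is $k=1$, the \emph{buyer's bid double auction}. Sellers then have a dominant strategy, which is to ask their cost, while a buyer shades her bid because it may set the price. \citet{SW1989b} solved this game for uniform distributions, and \citet{Williams1991} proved that an equilibrium exists for generic distributions. To our knowledge, uniqueness for general distributions has remained open since then, even among symmetric equilibria.

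We settle the question. With $m\geq2$ buyers and $n\geq 1$ sellers, the buyer's bid double auction has exactly one equilibrium (Theorem~\ref{thm:unique}). The result covers the environments of those two papers and many more. Buyers' values need a common continuous distribution with full support, but no density. Sellers' costs may have different distributions, with atoms and gaps, provided each reaches the top of the range of values.

The usual tool, the differential equation given by the first-order condition, is poorly suited to this problem. The equation is singular at the lowest type, it requires densities, and it is silent where the bid function jumps, as it sometimes must. We instead index buyers by quantile and track a single number $R(q)$, the payoff of quantile $q$ adjusted so that it no longer depends on where lower types place their bids. A higher $R$ forces a lower bid, and a lower bid makes $R$ grow more slowly. Two symmetric equilibria start from the same $R$, so they can never separate. The same feedback yields a recursion that constructs the equilibrium.

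Ruling out asymmetric equilibria takes a separate argument. A buyer who bids more than an identical rival faces weaker competition than the rival does. She trades more often, and she also pays less on the trades that both could make, so a comparison of trading probabilities alone produces no contradiction. We look at the point where the asymmetry would have to end and show that it can end neither gradually nor by a jump.

Two further results follow. First, entry raises bids: with one more buyer, every type bids at least as much as before (Theorem~\ref{thm:entry}). Second, because we allow irregular distributions of offers, our analysis applies to either side of a $k$-double auction, whatever the other side does. Hence every equilibrium with trade is symmetric, pure, and strictly increasing on the types that can trade (Theorem~\ref{thm:kda}).

\paragraph{Related literature.} The closest papers are \citet{SW1989b} and \citet{Williams1991}. The first derives the buyers' first-order condition, shows that shading in a symmetric equilibrium is of order $1/m$, and finds the linear equilibrium of the uniform case. The second allows unequal numbers of buyers and sellers and proves generic existence. Both assume smooth densities, and both restrict attention to symmetric equilibria, as do \citet{RSW1994} and the survey by \citet{SW1993}. We add uniqueness, the exclusion of asymmetric equilibria, and the effect of entry at every market size.

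Existence is better understood. \citet{JacksonSwinkels2005} prove that a broad class of private-value double auctions have equilibria with trade, in distributional strategies. \citet{FMS2007} and \citet{RenyPerry2006} obtain monotone equilibria in large markets, and \citet{SWZ2022} combine theorems with numerical experiments to study small buyer's bid auctions with correlated signals. \citet{CrippsSwinkels2006} prove asymptotic efficiency without assuming symmetry. What is new in our existence proof is only that it is constructive and allows atoms in costs.

For first-price auctions, uniqueness is established by \citet{MaskinRiley2003} and \citet{Lebrun2006}. \citet{ChawlaHartline2013} exclude asymmetric equilibria from symmetric rank-based auctions in which a winner's payment is determined by her own bid. We borrow their device of comparing two bidders while treating everyone else as part of the environment. Their theorem does not apply here, because a buyer's payment usually depends on other traders' orders. We also use the envelope theorem \citep{MilgromSegal2002} and the weighted integration argument that underlies the interval dominance order of \citet{QuahStrulovici2009}.

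\paragraph{Roadmap.} Section~\ref{sec:model} sets out the auction. Section~\ref{sec:buyers} solves the game among buyers for fixed distributions of offers. Section~\ref{sec:bbda} turns to the buyer's bid double auction and Section~\ref{sec:kda} to the $k$-double auction. Section~\ref{sec:conclusion} lists open questions.

\section{Model}\label{sec:model}

There are $m\geq2$ buyers and $n\geq1$ sellers, all risk neutral. Each seller owns one unit of a good and each buyer wants one. Values and costs are private, independent, and lie in $[0,1]$. Values have a common distribution function $G$, continuous and strictly increasing on $[0,1]$, with $G(0)=0$. We identify a buyer's type with her quantile $q$ and write $v(q)=G^{-1}(q)$ for her value.

Each trader submits an order in $[0,1]$, a bid for a buyer and an offer for a seller. The orders are sorted as $y_{(1)}\leq\cdots\leq y_{(m+n)}$. An offer is placed below an equal bid, and other ties are broken uniformly at random. The traders with the $n$ highest orders end up with the units: the buyers among them buy, and the sellers not among them sell. All trades take place at the price
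\[
p=(1-k)\,y_{(m)}+k\,y_{(m+1)},\qquad k\in(0,1].
\]

An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly mixed and asymmetric, in which no buyer bids above her value and no seller asks below his cost. The excluded orders are weakly dominated. When $k=1$, a seller who trades receives the $m$th lowest of the other orders, and he trades if his offer is below that order and not if it is above. Asking his cost is then weakly dominant, and, as is standard, we require him to do so. Strategies that agree almost surely are identified.

Let $F_\ell$ be the distribution function of seller $\ell$'s offer, and let
\[
\ub=\inf\{b: F_\ell(b)>0\text{ for some }\ell\},\qquad \uq=G(\ub).
\]
Our only condition on offers is
\begin{equation}\label{eq:S}
\ub<1,\qquad\text{and}\qquad F_\ell(b)<1\ \text{ for every $\ell$ and every $b<1$}.\tag{S}
\end{equation}
The first part makes trade possible. The second says that no seller is certain to be available at a price below the highest value.\footnote{Some condition of this kind is needed. If $m+1$ sellers are certain to ask zero, then every buyer trades at price zero and every bid is optimal.} For $k=1$, condition~\eqref{eq:S} concerns the distributions of costs, and it holds whenever costs have the same support as values. A buyer with value below $\ub$ never trades, and her bid affects no one's outcome. All statements about buyers' strategies therefore refer to the quantiles $q>\uq$. The appendix contains the proofs.

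\section{The Buyers' Game}\label{sec:buyers}

In this section we fix $k\in(0,1]$ and independent offers satisfying~\eqref{eq:S}. We call the resulting game among the buyers the \emph{buyers' game}, and we show that it has exactly one equilibrium.

\subsection{Payoffs and Best Responses}

Fix a strategy profile without overbidding, and let $H_i$ be the distribution function of buyer $i$'s bid. Let $N_i(b)$ count the orders of the other traders that are at most $b$, and define
\[
X_i(b)=\Pr[N_i(b)\geq m],\qquad M_i(b)=\Pr[N_i(b)=m],\qquad Z_i=X_i-kM_i .
\]
Let $Y$ and $Y'$ be the $m$th and $(m+1)$st lowest of the other orders, with $Y'=\infty$ if $n=1$. A bid $b$ trades if $b>Y$ and does not if $b<Y$. When it trades, the price is $b-(1-k)(b-Y)-k(b-Y')^+$. A buyer with value $v$ who won all ties would thus earn
\begin{equation}\label{eq:payoff}
\Pi_i(v,b)=(v-b)X_i(b)+\int_0^b Z_i(t)\,dt .
\end{equation}
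The first term is her payoff if she paid her bid, and the second is her expected discount. Her actual payoff replaces $X_i(b)$ in the first term by her probability of trading, $x_i(b)\in[X_i(b-),X_i(b)]$. Write $U_i(q)=\sup_b\Pi_i(v(q),b)$.

\begin{lemma}\label{lem:basic}
In any equilibrium of the buyers' game, each buyer $i$ bids according to a nondecreasing, left-continuous function $\beta_i$ on $(\uq,1]$. Moreover:
\begin{enumerate}
\item[(i)] For every $q>\uq$, the bid $\beta_i(q)$ maximizes $\Pi_i(v(q),\cdot)$, with $\ub\leq\beta_i(q)<v(q)$ and $X_i(\beta_i(q))>0$.
\item[(ii)] $U_i(q)=\int_{\uq}^q X_i(\beta_i(r))\,dv(r)$.
\item[(iii)] If $H_j$ has an atom at $b$, then $b$ is not in the range of $\beta_i$ for any $i\neq j$.
\end{enumerate}
\end{lemma}

The lemma allows bid functions to jump, and at this stage it also allows a single buyer to place an atom.

\subsection{Symmetry}

Raising a bid wins additional trades, and it raises the price when exactly $m$ other orders lie below it. The following lemma implies that stronger competition shifts this tradeoff toward higher bids.

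\begin{lemma}\label{lem:count}
Let $N(t)$ be a sum of independent Bernoulli variables whose success probabilities are Lipschitz and nondecreasing in $t$. Let $P_r=\Pr[N(t)=r]$ and $A_r=\Pr[N(t)\geq r]$. On any interval on which $P_r>0$, the ratio $\rho=P_{r+1}/P_r$ is nondecreasing, and $\dot A_{r+1}\geq\rho\,\dot A_r$ almost everywhere.
\end{lemma}

\begin{proposition}\label{prop:symmetry}
In any equilibrium of the buyers' game, all buyers use the same bid function, and it is strictly increasing.
\end{proposition}

Suppose buyer $i$ outbids buyer $j$ on an interval of quantiles, and consider the top of that interval. If the two bid functions meet there, revealed preference bounds the gap between the bid distributions by a multiple of its own integral over a short interval, which forces the gap to vanish. If they do not meet, buyer $j$ faces stronger competition than buyer $i$ between their two bids. By Lemma~\ref{lem:count}, she then strictly prefers the bid of buyer $i$ to her own.

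\subsection{Equilibrium Conditions}

We now describe a symmetric equilibrium in terms of primitives. Let $N(b,q)$ be the number of offers at most $b$ plus an independent $\mathrm{Binomial}(m-1,q)$ variable, and set
\[
X(b,q)=\Pr[N(b,q)\geq m],\qquad M(b,q)=\Pr[N(b,q)=m],\qquad Z=X-kM .
\]
Since $Z=(1-k)\Pr[N\geq m]+k\Pr[N\geq m+1]$, both $X$ and $Z$ are nondecreasing in each argument. They are polynomials in $q$, and they vanish for $b<\ub$. With a subscript $q$ denoting a partial derivative, define
\begin{equation}\label{eq:pi}
\pi(b,q)=(v(q)-b)X(b,q)+\int_0^bZ(t,q)\,dt,\qquad L(b,q)=\int_0^bZ_q(t,q)\,dt .
\end{equation}
The function $\pi$ is the payoff of quantile $q$ if all rivals of lower type are ranked below her and bid zero, while all rivals of higher type outbid her. For a nondecreasing function $\beta$, let
\begin{equation}\label{eq:R}
R_\beta(q)=\int_{\uq}^qX(\beta(r),r)\,dv(r)+\int_{\uq}^qL(\beta(r),r)\,dr .
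\end{equation}
The first integral is the buyer's information rent. The second is the extra discount she would receive if the lower types moved their bids to zero. Call $\beta$ \emph{admissible} if it is strictly increasing and left-continuous on $(\uq,1]$, with $\ub\leq\beta\leq v$.

\begin{proposition}\label{prop:char}
An admissible $\beta$ is a symmetric equilibrium of the buyers' game if and only if, for every $q\in(\uq,1]$,
\begin{align}
\pi(\beta(q),q)&=R_\beta(q),\label{eq:E1}\\
\pi(b,q)&\leq R_\beta(q)\quad\text{for all }b\geq\beta(q).\label{eq:E2}
\end{align}
\end{proposition}

Condition~\eqref{eq:E1} is the first-order condition in integrated form. Condition~\eqref{eq:E2} says that a buyer cannot gain by bidding more merely to reach additional sellers. It determines when the bid function jumps.

\subsection{Uniqueness and Existence}

\begin{proposition}\label{prop:unique}
At most one admissible function satisfies~\eqref{eq:E1} and~\eqref{eq:E2}.
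\end{proposition}

Although $\pi(\cdot,q)$ may have many local maxima, condition~\eqref{eq:E2} confines the bid to points at which $\pi$ is at least as high as everywhere to their right. Among such points, a higher level of $\pi$ means a lower bid. Both integrands in~\eqref{eq:R} are nondecreasing in the bid. Thus $R$ solves a differential equation whose right side is nonincreasing in $R$, and the classical forward uniqueness argument for such equations needs no smoothness.

The two conditions also suggest an algorithm. Divide $[\uq,1]$ into $J$ equal intervals with endpoints $\uq=q_0<\cdots<q_J=1$. Start from $b_0=\ub$ and $R_0=0$, and set
\begin{equation}\label{eq:scheme}
\begin{aligned}
R_{j+1}&=R_j+\int_{q_j}^{q_{j+1}}X(b_j,r)\,dv(r)+\int_{q_j}^{q_{j+1}}L(b_j,r)\,dr,\\
b_{j+1}&=\max\bigl\{b\in[b_j,v(q_{j+1})]:\ \pi(b,q_{j+1})\geq R_{j+1}\bigr\}.
\end{aligned}
\end{equation}
Let $\beta^J$ be the step function equal to $b_j$ on $(q_j,q_{j+1}]$.

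\begin{proposition}\label{prop:exist}
The recursion is well defined. There is an admissible $\beta$ satisfying~\eqref{eq:E1} and~\eqref{eq:E2}, and $\beta^J(q)\to\beta(q)$ at every $q\in(\uq,1)$ at which $\beta$ is continuous.
\end{proposition}

\section{The Buyer's Bid Double Auction}\label{sec:bbda}

\subsection{Equilibrium}

When $k=1$ offers equal costs, so the auction is a buyers' game. Propositions~\ref{prop:symmetry}--\ref{prop:exist} give our main result.

\begin{theorem}\label{thm:unique}
Let $m\geq2$ and $n\geq1$, and let the cost distributions satisfy~\eqref{eq:S}. The buyer's bid double auction has exactly one equilibrium, up to the bids of buyers whose values are below $\ub$. All buyers use the same pure, strictly increasing strategy, the unique admissible solution of~\eqref{eq:E1} and~\eqref{eq:E2}.
\end{theorem}

With $m=n$ and uniform values and costs, \citet{SW1989b} found the equilibrium $\beta(q)=mq/(m+1)$. By Theorem~\ref{thm:unique} there is no other, whether discontinuous, mixed, or asymmetric.

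For an example with a jump, take two buyers with uniform values and one seller whose cost is $0$, $1/2$, or $1$ with probabilities $1/4$, $1/2$, and $1/4$. Then $\pi(b,q)=(q-b)\,qF_1(b)$ and $L=0$, and the solution is
\[
\beta(q)=\begin{cases} q/2 & q\leq 3/5,\\[2pt] q/2+3/(25q) & q>3/5.\end{cases}
\]
On the first branch $R_\beta(q)=q^2/8$, and buyers compete only for a seller with zero cost. At $q=3/5$, condition~\eqref{eq:E2} binds at $b=1/2$, and the bid jumps from $3/10$ to $1/2$.

\subsection{Comparative Statics}

Uniqueness makes the effect of entry well defined. Hold the sellers and $G$ fixed, and write $\beta^{(m)}$ for the equilibrium with $m$ buyers.

\begin{theorem}\label{thm:entry}
For every $m\geq2$ and every $q\in(\uq,1]$, we have $\beta^{(m+1)}(q)\geq\beta^{(m)}(q)$. The two functions do not coincide on any interval.
\end{theorem}

By Lemma~\ref{lem:count}, an extra rival raises the benefit of a higher bid relative to its cost. The bids of the larger market are therefore too aggressive for the smaller one, and the feedback behind Proposition~\ref{prop:unique} turns this local comparison into a ranking of the whole bid functions.

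\begin{corollary}\label{cor:entry}
For almost every realization of values and costs, the entry of a buyer weakly raises the volume of trade, every seller's payoff, and the price (if there was trade before). It weakly lowers the expected payoff of every type of buyer.
\end{corollary}

\section{The $k$-Double Auction}\label{sec:kda}

When $0<k<1$, sellers also influence the price, and uniqueness fails. There is always an equilibrium without trade, in which buyers bid $0$ and sellers ask $1$, alongside the equilibrium with trade found by \citet{JacksonSwinkels2005}. Symmetry, however, survives.

\begin{theorem}\label{thm:kda}
Let $0<k<1$ and $m,n\geq2$, and let costs have a common atomless distribution with support $[0,1]$. Consider any equilibrium in which trade has positive probability, and let $\bar b$ be the top of the support of the highest bid.
\begin{enumerate}
\item[(i)] All buyers use the same pure, strictly increasing strategy at values above $\ub$, and all sellers use the same pure, strictly increasing strategy at costs below $\bar b$. The remaining types trade with probability zero.
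\item[(ii)] On these ranges, the strategies of either side uniquely determine those of the other.
\end{enumerate}
\end{theorem}

This result relies on the generality of Section~\ref{sec:buyers}. Offers are now endogenous, so we cannot assume in advance that they are identically distributed, atomless, or free of gaps, however regular the costs may be. The theorem shows that all multiplicity in the $k$-double auction comes from coordination between the two sides.

\section{Conclusion}\label{sec:conclusion}

Identically distributed buyers who face a given random supply can compete in only one way. When sellers report their costs, the double auction therefore makes a single prediction, which can be computed in one pass from the lowest type to the highest and which responds monotonically to entry. When both sides are strategic, the same fact justifies the focus on symmetric equilibria.

Our arguments leave three questions open. They use a common distribution of values, and we do not know whether uniqueness extends to buyers with different distributions. They also use independence, so they do not cover the correlated environment of \citet{SWZ2022}. Finally, for $0<k<1$, Theorem~\ref{thm:kda} reduces the equilibria with trade to the fixed points of a single-valued map, but it does not describe the set of those fixed points.

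\newpage
\appendix
\begin{center}{\Large\bfseries Appendix}\end{center}

\section{Proofs for Section~\ref{sec:buyers}}

We first collect some facts that are used repeatedly.

\medskip\noindent\emph{Counting.} The distribution of a sum of independent Bernoulli variables is log-concave, and its support is an interval of integers. For two buyers $i\neq j$, let $N_{ij}(b)$ count the orders at most $b$ from traders other than $i$ and $j$, and write $A_r(b)=\Pr[N_{ij}(b)\geq r]$ and $P_r(b)=\Pr[N_{ij}(b)=r]$. Then
\begin{equation}\label{eq:pair}
X_i=A_m+P_{m-1}H_j,\qquad Z_i=A_m-kP_m+DH_j,
\end{equation}
where $D=(1-k)P_{m-1}+kP_m\in[0,1]$. For $b<1$, condition~\eqref{eq:S} gives positive probability to the event that all offers exceed $b$. On that event $N_i(b)\leq m-1$ and $N_{ij}(b)\leq m-2$. Since supports are intervals,
\begin{equation}\label{eq:positive}
b<1\text{ and }X_i(b)>0\quad\Longrightarrow\quad M_i(b)>0\text{ and }P_{m-1}(b)>0 .
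\end{equation}
The same implication holds for left limits at $b$. Because no buyer overbids, $H_j\geq G$ for every $j$, and so $X_i(b-)>0$ for every $b>\ub$.

\medskip\noindent\emph{Payoffs.} Since $Z_i(t)\leq X_i(b)$ for $t\leq b$, we have $\Pi_i(v,b)\leq\Pi_i(v,v)$ for $b\geq v$. The function $\Pi_i$ is right-continuous in $b$ and jointly upper semicontinuous on $\{b\leq v\}$. The function $\pi$ has the same three properties. For fixed $b$ and $q<q'$, the product rule gives
\begin{equation}\label{eq:shift}
\begin{aligned}
\pi(b,q')-\pi(b,q)={}&\int_q^{q'}X(b,r)\,dv(r)+\int_q^{q'}L(b,r)\,dr\\
&+\int_q^{q'}(v(r)-b)X_q(b,r)\,dr .
\end{aligned}
\end{equation}
The derivative $X_q(b,r)$ is at least $(m-1)r^{m-2}$ times the probability that exactly one offer is at most $b$. Hence
\begin{equation}\label{eq:Xq}
X_q(b,r)>0\quad\text{if $r>0$, $b<1$, and $F_\ell(b)>0$ for some $\ell$.}
\end{equation}

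\medskip\noindent\emph{Filling jumps.} Given finitely many nondecreasing, right-continuous functions $p_\ell$ on an interval $[b',b'']$, we parametrize by $t=b+\sum_\ell p_\ell(b)$. Across each jump we hold $b$ fixed and interpolate the $p_\ell$ linearly. After a translation, this gives nondecreasing Lipschitz functions $b(t)$ and $p_\ell(t)$ on an interval $[0,T]$. They take the original values at both endpoints, and $p_\ell(t)\leq p_\ell(b(t))$ throughout. Integrals with respect to $b$ are unaffected. We call this the \emph{filled path}.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
A bid $b<v$ earns at most $\Pi_i(v,b)$, and bids slightly above $b$ earn arbitrarily close to it. The bid $v$ earns $\Pi_i(v,v)$, and higher bids earn no more. So $U_i$ is the supremum of the actual payoff, and every optimal bid $b\leq v$ maximizes $\Pi_i(v,\cdot)$. Below, a maximizer means a maximizer in $[0,v]$; one exists by upper semicontinuity. We have $U_i(\uq)=0$. For $v>\ub$, any bid in $(\ub,v)$ has a positive payoff, so every maximizer $b$ has $X_i(b)>0$ and hence $b\geq\ub$.

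\emph{Step 1: for $v>\ub$, the bid $v$ is not a maximizer.} Otherwise $\Pi_i(v,v)\geq\Pi_i(v,t)$ for all $t<v$, that is,
\begin{equation}\label{eq:top}
k\int_t^vM_i(u)\,du\leq\int_t^v\bigl(X_i(u)-X_i(t)\bigr)\,du .
\end{equation}
Dividing by $v-t$ and letting $t\uparrow v$ gives $M_i(v-)=0$. For $v<1$ this contradicts~\eqref{eq:positive}.

Let $v=1$. Since $X_i(1-)>0=M_i(1-)$, almost surely at least $m+1$ other orders lie below $1$, and so $n\geq2$. Put $a=1-X_i$ and $a^+=a+M_i$. These are the probabilities that at least $n$, and at least $n-1$, other orders exceed $t$. Thus $a^+(1-)=0$, while $a^+(t)>0$ for $t<1$ by~\eqref{eq:S}. Let $\tau_1\geq\tau_2\geq\cdots$ be the probabilities that the individual orders exceed $t$, and let $C=\binom{m+n-1}{n}$. A union bound gives
\[
a(t)\leq C\tau_1\cdots\tau_n\leq C(\tau_1\cdots\tau_{n-1})^{n/(n-1)}\leq C\,a^+(t)^{n/(n-1)} .
\]
Let $y(\varepsilon)=\int_{1-\varepsilon}^1a^+(u)\,du>0$. Since $k\leq1$, inequality~\eqref{eq:top} gives $ky(\varepsilon)\leq\varepsilon\,a(1-\varepsilon)$. Hence $ky\leq C\varepsilon\,(y')^{n/(n-1)}$ almost everywhere, or equivalently
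\[
\bigl(y^{1/n}\bigr)'\geq\frac1n\Bigl(\frac{k}{C\varepsilon}\Bigr)^{(n-1)/n}.
\]
Integrating from $0$ gives $y(\varepsilon)\geq(k/C)^{n-1}\varepsilon$, which contradicts $a^+(1-)=0$.

\emph{Step 2: monotonicity.} Let $b$ and $b'$ be maximizers at values $v<v'$, both above $\ub$, and suppose $b'<b$. Adding the two optimality inequalities gives $X_i(b)\leq X_i(b')$. Thus $X_i$ is constant on $[b',b]$, and $\Pi_i(v,b)-\Pi_i(v,b')=-k\int_{b'}^bM_i<0$ by~\eqref{eq:positive}, a contradiction. So $b\leq b'$, and the maximizer is unique for all but countably many values. Let $\beta_i(q)$ be the least maximizer. Buyer $i$ bids $\beta_i(q)$ almost surely. Since $U_i$ is continuous and $\Pi_i$ is upper semicontinuous, $\beta_i(q-)$ is a maximizer at $q$, so $\beta_i$ is left-continuous. This proves (i). As a function of the value, $U_i$ is convex with subgradient $X_i(\beta_i)$, which gives (ii).

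\emph{Step 3: atoms.} Suppose $H_j$ has an atom at $b=\beta_i(q)$. By~\eqref{eq:positive}, with positive probability $j$ bids $b$ and $N_{ij}(b)=m-1$. In that event a bid of $b$ by $i$ fails to trade whenever she is placed below $j$. Hence $X_i(b-)\leq x_i(b)<X_i(b)$. If $\beta_i=b$ on an interval, then the types in that interval earn less than $\Pi_i(v,b)$, which is impossible in equilibrium. Otherwise $\beta_i(r)<b$ for $r<q$ and $\beta_i(r)\to b$ as $r\uparrow q$. Then
\[
U_i(q)=\lim_{r\uparrow q}U_i(r)=(v(q)-b)X_i(b-)+\int_0^bZ_i<\Pi_i(v(q),b),
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
By the chain rule it suffices to vary one success probability $p$. Let $c_j$ be the probability that the other variables sum to $j$, and let $d=c_r^2-c_{r-1}c_{r+1}$, which is nonnegative by log-concavity. We have $P_r=pc_{r-1}+(1-p)c_r$ and $\partial A_r/\partial p=c_{r-1}$, and likewise with $r+1$ in place of $r$. Therefore
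\[
P_r\frac{\partial A_{r+1}}{\partial p}-P_{r+1}\frac{\partial A_r}{\partial p}=(1-p)\,d\geq0,
\qquad
\frac{\partial\rho}{\partial p}=\frac{d}{P_r^2}\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symmetry}]
Suppose $\beta_i>\beta_j$ at some quantile. By left-continuity the inequality holds on an interval $(q_1,q_2)$; take $q_2\leq1$ as large as possible. Put
\[
v_2=v(q_2),\qquad b_0=\beta_j(q_2),\qquad b_2=\beta_i(q_2),\qquad \Delta=H_j-H_i .
\]
Then $b_0\leq b_2$ and $\ub<b_2<v_2\leq 1$.

We have $\beta_j(q)\geq b_2$ for every $q>q_2$. If $b_0=b_2$, this follows from monotonicity. If $b_0<b_2$, the maximality of $q_2$ gives a point $q'\in(q_2,q)$ with $\beta_j(q')\geq\beta_i(q')\geq b_2$. By Lemma~\ref{lem:basic}(iii), $H_j$ has no atom at $b_2$. Consequently
\begin{equation}\label{eq:flat}
H_j=q_2\ \text{ on }[b_0,b_2],\qquad H_i(b_2)\geq q_2 .
\end{equation}

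\emph{Case 1: $b_0=b_2$.} By~\eqref{eq:pair},
\[
\Pi_i(v,b)-\Pi_j(v,b)=(v-b)P_{m-1}(b)\Delta(b)+\int_0^bD\Delta .
\]
Let $q\in(q_1,q_2)$ and $b=\beta_j(q)$. Then $H_j(b)\geq q$. Since $\beta_i(q)>b$ and $\beta_i$ is left-continuous, $H_i(b)<q$. So $\Delta(b)>0$, and $X_i(\beta_i(q))\geq X_i(b)\geq X_j(b)$. By Lemma~\ref{lem:basic}(ii), $U_i-U_j$ is nondecreasing on $(q_1,q_2]$. Using the optimality of $b$ for $j$ and of $b_2$ for $i$,
\[
(\Pi_i-\Pi_j)(v(q),b)\leq (U_i-U_j)(q)\leq (U_i-U_j)(q_2)\leq(\Pi_i-\Pi_j)(v_2,b_2).
\]
Since $\Delta(b_2)\leq0$ by~\eqref{eq:flat}, this gives
\begin{equation}\label{eq:gronwall}
(v(q)-b)\,P_{m-1}(b)\,\Delta(b)\leq\int_b^{b_2}D\Delta .
\end{equation}
As $q\uparrow q_2$, the bid $b$ tends to $b_2$ from below, and the coefficient of $\Delta(b)$ tends to $(v_2-b_2)P_{m-1}(b_2-)>0$. We can therefore choose $\kappa>0$ and $q_3\in(q_1,q_2)$ such that the coefficient is at least $\kappa$ for $q\in[q_3,q_2)$, and such that $b_3=\beta_j(q_3)$ satisfies $b_2-b_3<\kappa$.

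Let $\delta>0$ be the supremum of $\Delta$ on $[b_3,b_2)$. For $t$ in this interval, put $q=H_j(t)\in[q_3,q_2)$. Then $\beta_j(q)\leq t$ and $H_j(\beta_j(q))=H_j(t)$, so $\Delta(t)\leq\Delta(\beta_j(q))$. By~\eqref{eq:gronwall}, $\Delta(t)\leq\delta(b_2-b_3)/\kappa$. Taking the supremum over $t$ gives $\delta<\delta$, a contradiction.

\emph{Case 2: $b_0<b_2$.} For $r\in\{m-1,m\}$ and $h\in[0,1]$, define on $[b_0,b_2]$
\[
g_r(b)=(v_2-b)A_r(b)+\int_{b_0}^b(A_r-kP_r),\qquad g^h=h\,g_{m-1}+(1-h)\,g_m .
\]
Up to a constant, $g^h$ is the payoff at value $v_2$ of either buyer when the other's bid distribution equals $h$ throughout $[b_0,b_2]$. By~\eqref{eq:flat} and the optimality of $b_2$ for $i$, the function $g^{q_2}$ is maximized at $b_2$.

Pass to the filled path for the order distributions of the traders other than $i$ and $j$. Since $v_2>b_2$, an interpolated point has a value of $g^{q_2}$ no higher than the original point with the same $b$. So $g^{q_2}$ is maximized at $t=T$. We have $P_{m-1}(b_0)>0$ by Lemma~\ref{lem:basic}(i) and~\eqref{eq:positive}. Along the path all probabilities rise and the sellers' probabilities stay below one, so $P_{m-1}>0$ throughout. Now
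\[
\dot g_r=(v_2-b)\dot A_r-kP_r\dot b ,
\]
and Lemma~\ref{lem:count} gives $\dot g_m\geq\rho\,\dot g_{m-1}$, with $\rho=P_m/P_{m-1}$ nondecreasing. It follows that $\dot g_m\geq\omega\,\dot g^{q_2}$, where $\omega=\rho/(q_2+(1-q_2)\rho)$ is nonnegative and nondecreasing. Integrating by parts,
\[
g_m(T)-g_m(0)\geq\omega(0)\bigl[g^{q_2}(T)-g^{q_2}(0)\bigr]+\int_0^T\bigl[g^{q_2}(T)-g^{q_2}(t)\bigr]\,d\omega(t)\geq0 .
\]
Thus $g^h(b_2)\geq g^h(b_0)$ for $h=0$ and $h=q_2$, and by linearity for every $h\in[0,q_2]$.

Take $h=H_i(b_0)$, which is less than $q_2$ because $\beta_i(q_2)>b_0$. By~\eqref{eq:pair},
\begin{align*}
\Pi_j(v_2,b_2)-\Pi_j(v_2,b_0)={}&\bigl[g^h(b_2)-g^h(b_0)\bigr]+\int_{b_0}^{b_2}D\,(H_i-h)\\
&+(v_2-b_2)P_{m-1}(b_2)\bigl(H_i(b_2)-h\bigr).
\end{align*}
The first two terms are nonnegative and the third is positive. This contradicts the optimality of $b_0$ for $j$.

All buyers therefore use the same function. By Lemma~\ref{lem:basic}(iii) it is constant on no interval.
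\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Let all buyers use an admissible $\beta$, with bid distribution $H$. Then $H$ has no atom in $[\ub,1]$ and $H(\beta(q))=q$. The actual payoff is
\[
\Pi(v,b)=(v-b)X(b,H(b))+\int_0^bZ(t,H(t))\,dt .
\]
For $t\geq\ub$ and $r>\uq$, we have $r>H(t)$ if and only if $\beta(r)>t$. By Fubini's theorem,
\[
\pi(\beta(q),q)-\Pi(v(q),\beta(q))=\int_{\ub}^{\beta(q)}\!\!\int_{H(t)}^qZ_q(t,r)\,dr\,dt=\int_{\uq}^qL(\beta(r),r)\,dr .
\]
Hence~\eqref{eq:E1} is equivalent to $\Pi(v(q),\beta(q))=u(q)$, where $u(q)=\int_{\uq}^qX(\beta(r),r)\,dv(r)$.

\emph{Necessity.} Lemma~\ref{lem:basic} gives~\eqref{eq:E1}. For $b\in[\beta(q),v(q)]$ we have $H\geq q$ on $[\beta(q),b]$, so
\[
\pi(b,q)-\pi(\beta(q),q)\leq\Pi(v(q),b)-\Pi(v(q),\beta(q))\leq0 .
\]
For $b>v(q)$ we have $\pi(b,q)\leq\pi(v(q),q)$. This proves~\eqref{eq:E2}.

\emph{Sufficiency.} Bids below $\ub$ earn zero, and types $q\leq\uq$ cannot earn more than zero. Fix $b\geq\ub$ and let $r=H(b)$. If $r>\uq$, then $H=r$ on $[\beta(r),b]$, so
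\[
\Pi(v(r),b)-u(r)=\pi(b,r)-\pi(\beta(r),r)\leq0 .
\]
If $r=\uq$, then $\Pi(v(r),b)\leq0=u(r)$ as well. For any $q>\uq$ we conclude that
\[
\Pi(v(q),b)\leq u(r)+\bigl(v(q)-v(r)\bigr)X(b,r)\leq u(q).
\]
The last inequality holds because $X(\beta(r'),r')$ is at least $X(b,r)$ for $r'>r$ and at most $X(b,r)$ for $r'\leq r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\beta$ and $\gamma$ be two solutions. If $\beta(q)\geq\gamma(q)$, then~\eqref{eq:E1} for $\beta$ and~\eqref{eq:E2} for $\gamma$ give $R_\beta(q)\leq R_\gamma(q)$. So on any interval where $R_\beta>R_\gamma$ we have $\beta<\gamma$, and by~\eqref{eq:R} the difference $R_\beta-R_\gamma$ is nonincreasing there. The difference is continuous and vanishes at $\uq$, so it is never positive. Exchanging roles gives $R_\beta=R_\gamma$.

Suppose $\beta(q')<\gamma(q')$. By left-continuity there is $q<q'$ such that $b=\gamma(q)$ exceeds $\beta(q')$. Then $\ub<b\leq v(q)<1$ and $\pi(b,q)=R_\beta(q)$. Since $b>\beta$ on $[q,q']$, equations~\eqref{eq:shift} and~\eqref{eq:Xq} give
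\[
\pi(b,q')-R_\beta(q')\geq\int_q^{q'}(v(r)-b)X_q(b,r)\,dr>0 .
\]
This contradicts~\eqref{eq:E2}. Hence $\beta\geq\gamma$, and by symmetry $\beta=\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We have $\pi(b_0,q_0)=0=R_0$. If $b_j\leq v(q_j)$ and $\pi(b_j,q_j)\geq R_j$, then~\eqref{eq:shift} gives $\pi(b_j,q_{j+1})\geq R_{j+1}$. The set in~\eqref{eq:scheme} is therefore nonempty, and it is closed by upper semicontinuity. So the recursion is well defined, and $R_j=R_{\beta^J}(q_j)$.

\emph{Step 1: a limit.} The functions $\beta^J$ are nondecreasing. The functions $R_{\beta^J}$ are equicontinuous, because $X\leq1$ and $L\leq m-1$. By the theorems of Helly and Arzel\`a--Ascoli, any subsequence has a further subsequence along which $R_{\beta^J}$ converges uniformly to a continuous $R$, and $\beta^J$ converges to a nondecreasing, left-continuous $\beta$ on the set $Q$ of continuity points of $\beta$ in $(\uq,1)$. Clearly $\ub\leq\beta\leq v$. By construction, $\pi(b_j,q_j)\geq R_j>\pi(b,q_j)$ for $b\in(b_j,v(q_j)]$. Passing to the limit, for $q\in Q$,
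\begin{equation}\label{eq:limit}
\pi(\beta(q),q)\geq R(q),\qquad \pi(b,q)\leq R(q)\ \text{ for }\beta(q)\leq b<v(q).
\end{equation}
The first inequality uses upper semicontinuity. The second holds at first for $b>\beta(q)$, and it extends to $b=\beta(q)$ by right-continuity. Since $X$ is upper semicontinuous and $L$ is continuous, Fatou's lemma also gives
\begin{equation}\label{eq:fatou}
R(q')-R(q)\leq R_\beta(q')-R_\beta(q)\qquad\text{for }q<q'.
\end{equation}

\emph{Step 2: $\beta$ is strictly increasing.} Suppose $\beta=b$ on an open interval containing $q<q'$. Then $b\leq v(q)<v(q')$. By~\eqref{eq:limit}, \eqref{eq:fatou}, and~\eqref{eq:shift},
\[
0\geq\pi(b,q')-R(q')\geq\int_q^{q'}(v(r)-b)X_q(b,r)\,dr .
\]
By~\eqref{eq:Xq}, every $F_\ell(b)$ is zero. Thus $b=\ub$ and $R(q')\leq\pi(b,q')=0$. But $\pi(b',q')>0$ for $b'\in(\ub,v(q'))$, contradicting~\eqref{eq:limit}. So $\beta$ is admissible.

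It follows that only countably many quantiles are mapped to atoms of the $F_\ell$. Hence $X(\beta^J(r),r)\to X(\beta(r),r)$ for all but countably many $r$. Since $v$ is continuous, bounded convergence gives $R=R_\beta$.

\emph{Step 3: the equilibrium conditions.} Let $e(q)=\pi(v(q),q)-R(q)$, a continuous function with $e(\uq)=0$. If $q\in Q$ and $\beta(q)<v(q)$, then letting $b\uparrow v(q)$ in~\eqref{eq:limit} gives $e(q)\leq0$. So on any open interval where $e>0$ we have $\beta=v$. On that interval,
\[
d\,\pi(v(q),q)=Z(v(q),q)\,dv(q)+L(v(q),q)\,dq\leq dR(q),
\]
because $Z\leq X$. Thus $e$ is nonincreasing wherever it is positive, and so $e\leq0$ everywhere. Together with~\eqref{eq:limit}, this proves~\eqref{eq:E1} and~\eqref{eq:E2} on $Q$. At any other $q$, take limits from the left through $Q$. Continuity of $\pi$ in $q$ gives~\eqref{eq:E2}, and upper semicontinuity then gives~\eqref{eq:E1}.

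By Proposition~\ref{prop:unique} the limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Proofs for Section~\ref{sec:bbda}}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:basic} and Proposition~\ref{prop:symmetry}, in every equilibrium the buyers use a common admissible function. By Proposition~\ref{prop:char}, such a function is an equilibrium exactly when it satisfies~\eqref{eq:E1} and~\eqref{eq:E2}. By Propositions~\ref{prop:unique} and~\ref{prop:exist}, exactly one does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
Write $\beta=\beta^{(m)}$ and $\gamma=\beta^{(m+1)}$. Symbols with a hat refer to the market with $m+1$ buyers, and symbols without one to the market with $m$. In this proof $A_r=\Pr[N(b,q)\geq r]$ and $P_r=\Pr[N(b,q)=r]$, so that
\[
X=A_m,\quad M=P_m,\quad \hat X=qA_m+(1-q)A_{m+1},\quad \hat M=qP_m+(1-q)P_{m+1}.
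\]

\emph{Step 1: a local comparison.} Consider a filled path along which $b$, $q$, $v=v(q)$, and the $F_\ell$ are nondecreasing and Lipschitz, with $q>0$, $\ub<b<1$, and $b\leq v$. On such a path $P_m>0$. Define
\[
\eta=(v-b)\dot X-kM\dot b,\qquad \hat\eta=(v-b)\dot{\hat X}-k\hat M\dot b .
\]
Differentiating~\eqref{eq:pi} along the path gives
\begin{equation}\label{eq:path}
\dot\pi=\eta+X\dot v+L\dot q ,
\end{equation}
and the same identity holds with hats. Let $\rho=P_{m+1}/P_m$ and $\omega=1/(q+(1-q)\rho)$, a positive Lipschitz function. Then $\hat M=M/\omega$, and Lemma~\ref{lem:count} gives
\[
\dot{\hat X}=q\dot A_m+(1-q)\dot A_{m+1}+M\dot q\geq\dot X/\omega+M\dot q .
\]
Therefore
\begin{equation}\label{eq:compare}
\eta\leq\omega\hat\eta-\omega\,(v-b)M\dot q .
\end{equation}
By Lemma~\ref{lem:count}, $\omega$ is nonincreasing on any stretch where $q$ is constant. Write $\Phi(t)=\int_0^t\hat\eta$.

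\emph{Step 2: $\pi(b,q)\leq\pi(\gamma(q),q)$ for $\gamma(q)\leq b<v(q)$.} Take the filled path from $\gamma(q)$ to $b$ with $q$ fixed. Conditions~\eqref{eq:E1} and~\eqref{eq:E2} for the larger market give $\Phi\leq0$. This includes the interpolated points, where $\hat X$ is no higher than at the original point with the same bid. By~\eqref{eq:path} and~\eqref{eq:compare},
\[
\pi(b,q)-\pi(\gamma(q),q)\leq\int_0^T\omega\hat\eta=\omega(T)\Phi(T)-\int_0^T\Phi\,\dot\omega\leq0 .
\]

\emph{Step 3: $E(q)=\pi(\gamma(q),q)-R_\gamma(q)$ is strictly decreasing.} Fix $\uq<q'<q''$. Let $H$ be the bid distribution generated by $\gamma$, and take the filled path over $[\gamma(q'),\gamma(q'')]$ for the functions $q=H(b)$, $v(H(b))$, and $F_\ell(b)$. All but countably many quantiles $q$ are visited at a single time, at which $b=\gamma(q)$ and nothing is interpolated. Integrating~\eqref{eq:path} therefore gives
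\[
E(q'')-E(q')=\int_0^T\eta,\qquad \Phi(t)=\hat\pi(t)-\hat R_\gamma(q(t)).
\]
As in Step 2, $\Phi\leq0$. Moreover $\Phi=0$ at every original point $(\gamma(q),q)$, including both endpoints. So $q$ is constant on each interval where $\Phi<0$, and $\dot\omega\leq0$ there. Hence $\int_0^T\omega\hat\eta=-\int_0^T\Phi\,\dot\omega\leq0$. The last term of~\eqref{eq:compare} contributes a strictly negative amount, because $\gamma<v$. Thus $E(q'')<E(q')$. Also $E(\uq+)=0$, since $0\leq\pi(\gamma(q),q)\leq v(q)-\ub$.

\emph{Step 4: the ranking.} Let
\[
W(q)=\pi(\gamma(q),q)-\pi(\beta(q),q)=E(q)+R_\gamma(q)-R_\beta(q).
\]
If $\gamma(q)\geq\beta(q)$, then $W(q)\leq0$ by~\eqref{eq:E2}. If $\gamma(q)<\beta(q)$, then $W(q)\geq0$ by Step 2.

Suppose $\gamma(q'')<\beta(q'')$. By left-continuity there is a maximal interval $(q',q'']$ on which $\gamma<\beta$. On it $R_\gamma-R_\beta$ is nonincreasing, so $W$ is strictly decreasing, and $W(q'+)>W(q'')\geq0$. If $q'=\uq$, this contradicts $W(\uq+)=0$. If $q'>\uq$, then $\gamma(q')\geq\beta(q')$ by maximality and left-continuity. Since $E$ is decreasing and $R_\gamma-R_\beta$ is continuous, $W(q'+)\leq W(q')\leq0$, again a contradiction. Hence $\gamma\geq\beta$.

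Finally, if $\gamma=\beta$ on an interval, then $W=0$ and $R_\gamma-R_\beta$ is constant there, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entry}]
Let the types that never trade bid their values in both markets. By Theorem~\ref{thm:entry}, entry adds one bid and weakly raises the others. The volume is the largest $r$ for which the $r$th highest bid is at least the $r$th lowest offer. The price is the $n$th highest order. A seller with cost $c$ earns $(Y-c)^+$, where $Y$ is the $n$th highest of the other orders. All three weakly rise. A buyer who bids $b\leq v$ almost surely earns $(v-\min\{b,Y'\})\mathbf 1\{b\geq Y\}$, where $Y$ and $Y'$ are the $n$th and $(n-1)$st highest of the other orders. This weakly falls for each $b$, and so does her maximal expected payoff.
\end{proof}

\section{Proofs for Section~\ref{sec:kda}}

\begin{proof}[Proof of Theorem~\ref{thm:kda}]
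Offers are independent and no lower than costs, so $F_\ell(b)<1$ for $b<1$. A trade requires an offer no higher than some bid, and bids are below $1$ almost surely, so $\ub<1$. Thus~\eqref{eq:S} holds, and the buyers' strategies are an equilibrium of the buyers' game for these offers. By Lemma~\ref{lem:basic} and Propositions~\ref{prop:symmetry}--\ref{prop:unique}, the buyers with values above $\ub$ use one pure, strictly increasing function, which the offer distributions determine. Buyers with values below $\ub$ bid below every offer and never trade.

For the sellers, apply the map $y\mapsto1-y$ to all orders, values, and costs. The sellers become $n$ buyers and the buyers become $m$ sellers. The allocation rule, the tie-breaking rule, and all payoffs are preserved, with $k$ replaced by $1-k\in(0,1)$. The preceding paragraph applies to this auction, whose lowest possible offer is $1-\bar b$. Reversing the map gives the claims about sellers.
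\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Chatterjee and Samuelson(1983)]{ChatterjeeSamuelson1983}
Chatterjee, K., and W. Samuelson (1983). Bargaining under incomplete information. \emph{Operations Research} 31, 835--851.

\bibitem[Chawla and Hartline(2013)]{ChawlaHartline2013}
Chawla, S., and J. D. Hartline (2013). Auctions with unique equilibria. \emph{Proceedings of the 14th ACM Conference on Electronic Commerce}, 181--196.

\bibitem[Cripps and Swinkels(2006)]{CrippsSwinkels2006}
Cripps, M. W., and J. M. Swinkels (2006). Efficiency of large double auctions. \emph{Econometrica} 74, 47--92.

\bibitem[Fudenberg et~al.(2007)]{FMS2007}
Fudenberg, D., M. Mobius, and A. Szeidl (2007). Existence of equilibrium in large double auctions. \emph{Journal of Economic Theory} 133, 550--567.

\bibitem[Jackson and Swinkels(2005)]{JacksonSwinkels2005}
Jackson, M. O., and J. M. Swinkels (2005). Existence of equilibrium in single and double private value auctions. \emph{Econometrica} 73, 93--139.

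\bibitem[Lebrun(2006)]{Lebrun2006}
Lebrun, B. (2006). Uniqueness of the equilibrium in first-price auctions. \emph{Games and Economic Behavior} 55, 131--151.

\bibitem[Leininger et~al.(1989)]{LLR1989}
Leininger, W., P. B. Linhart, and R. Radner (1989). Equilibria of the sealed-bid mechanism for bargaining with incomplete information. \emph{Journal of Economic Theory} 48, 63--106.

\bibitem[Maskin and Riley(2003)]{MaskinRiley2003}
Maskin, E., and J. Riley (2003). Uniqueness of equilibrium in sealed high-bid auctions. \emph{Games and Economic Behavior} 45, 395--409.

\bibitem[Milgrom and Segal(2002)]{MilgromSegal2002}
Milgrom, P., and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70, 583--601.

\bibitem[Quah and Strulovici(2009)]{QuahStrulovici2009}
Quah, J. K.-H., and B. Strulovici (2009). Comparative statics, informativeness, and the interval dominance order. \emph{Econometrica} 77, 1949--1992.

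\bibitem[Reny and Perry(2006)]{RenyPerry2006}
Reny, P. J., and M. Perry (2006). Toward a strategic foundation for rational expectations equilibrium. \emph{Econometrica} 74, 1231--1269.

\bibitem[Rustichini et~al.(1994)]{RSW1994}
Rustichini, A., M. A. Satterthwaite, and S. R. Williams (1994). Convergence to efficiency in a simple market with incomplete information. \emph{Econometrica} 62, 1041--1063.

\bibitem[Satterthwaite and Williams(1989a)]{SW1989a}
Satterthwaite, M. A., and S. R. Williams (1989a). Bilateral trade with the sealed bid $k$-double auction: Existence and efficiency. \emph{Journal of Economic Theory} 48, 107--133.

\bibitem[Satterthwaite and Williams(1989b)]{SW1989b}
Satterthwaite, M. A., and S. R. Williams (1989b). The rate of convergence to efficiency in the buyer's bid double auction as the market becomes large. \emph{Review of Economic Studies} 56, 477--498.

\bibitem[Satterthwaite and Williams(1993)]{SW1993}
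Satterthwaite, M. A., and S. R. Williams (1993). The Bayesian theory of the $k$-double auction. In D. Friedman and J. Rust (eds.), \emph{The Double Auction Market: Institutions, Theories, and Evidence}. Addison-Wesley.

\bibitem[Satterthwaite et~al.(2022)]{SWZ2022}
Satterthwaite, M. A., S. R. Williams, and K. E. Zachariadis (2022). Price discovery using a double auction. \emph{Games and Economic Behavior} 131, 57--83.

\bibitem[Williams(1991)]{Williams1991}
Williams, S. R. (1991). Existence and convergence of equilibria in the buyer's bid double auction. \emph{Review of Economic Studies} 58, 351--374.

\bibitem[Wilson(1985)]{Wilson1985}
Wilson, R. (1985). Incentive efficiency of double auctions. \emph{Econometrica} 53, 1101--1115.

\end{thebibliography}

\end{document}
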